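\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,bm}

\newcommand{\nubar}{{\bar\nu}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ha}{\mathcal{H}}

\begin{document}

\title{Irreducible Electroweak Bremsstrahlung in Dark Matter Annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gamma-ray limits on dark matter annihilation to neutrinos rely on the
emission of $W$ and $Z$ bosons. The emission rate is known in particular
models and in logarithmic approximations, but neither says how far
destructive interference can reduce it. We derive a lower bound on this
rate, at lowest order and with the full dependence on the boson mass. The
bound comes from the higher partial waves of the lepton pair, which are
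fixed by the two-body amplitudes. For $s$-channel annihilation it is the
best possible, and we give it in closed form for scalar and vector
couplings. A weaker bound, independent of all dark sector couplings, covers
renormalizable models with $t$- and $u$-channel exchange. For a scalar
coupling and $m_\chi=1$~TeV the minimum $W$ yield is $2.4\%$ of the
two-body rate, compared with the $14\%$ previously proposed as minimal. The
results hold for dark matter decay as well.
\end{abstract}

\maketitle

\section{Introduction}

Indirect searches for dark matter (DM) must allow for an unknown final
state. Among Standard Model (SM) products neutrinos are the most difficult
to see, so a limit on $\chi\chi\to\nu\nubar$ serves as a limit on the total
annihilation rate~\cite{BBM}. Above the weak scale this channel is
accompanied by $W$ and $Z$ bosons, whose decays give photons~\cite{KS}.
Gamma-ray telescopes can then compete with neutrino telescopes~\cite{QYW}.
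For such a limit to apply to a whole class of models, one needs the
\emph{smallest} boson yield that the class allows.

Bell, Dent, Jacques and Weiler~\cite{BDJW} computed the ratios $R_W$ and
$R_Z$ of the three-body rates to the two-body rate for a scalar mediator,
and found that they grow as $s/m_{W,Z}^2$. Kachelrie\ss, Serpico and
Solberg~\cite{KSS} raised the normalization by a factor of four. They
described the resulting yields as minimal, expecting the omission of
initial-state and internal radiation to be conservative. Ciafaloni and
Urbano~\cite{CU} traced the power growth to the breaking of gauge
invariance by the assumed coupling. The universal logarithms of gauge
invariant models were then computed~\cite{CCRSSU}, and have since been
resummed and included in parton showers~\cite{HDM,CosmiXs}. Complete
calculations exist for specific candidates~\cite{CKP,BCGG,BDGS}, and can
differ substantially from the universal approximation~\cite{BCGG}.
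Loop-induced charged leptons were studied in Ref.~\cite{DSW}. Each of these
results is a prediction in a given model or approximation. We know of no
earlier inequality that controls the interference with radiation from the
dark sector. Low's theorem~\cite{Low} does not supply one, since a massive
boson cannot be arbitrarily soft.

Here we prove such an inequality. It holds at every boson energy and for
any integer spin of the initial state. For $s$-channel models we show that
it cannot be improved, and Eqs.~(\ref{RW0}), (\ref{RW1}) and (\ref{RZ})
give the minimum rates. For models with exchanged particles we obtain an
explicit bound which retains the full double logarithm, Eq.~(\ref{asym}).

The underlying idea, that a known pole fixes the high partial waves, is
old. It was used for one-pion exchange in nucleon scattering~\cite{CMMS},
and it appears in $e^+e^-\to W^+W^-$, where only neutrino exchange
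contributes above angular momentum one~\cite{HPZH}. We use it to bound a
radiative rate.

\section{W-strahlung}

We consider $\chi\chi(P)\to\ell_1(k_1)\,\ell_2(k_2)\,G(Q)$, where $G=W,Z$
is on shell with mass $m$, and $s=P^2>m^2$. The leptons are massless and
have their SM gauge couplings. Loops attached to the lepton lines are
neglected. Different lepton flavors and helicities, and different total
angular momenta $J$, do not interfere in the integrated rates. It therefore
suffices to treat one two-body channel at a time. In general $R_G$ is the
mean over channels, weighted by their two-body rates.

We take lepton 1 to have positive helicity; the mirror image gives the same
formulas. The two-body amplitude is~\cite{JW}
\begin{equation}
\M_2=A\,d^J_{\sigma\mu}(\xi_1,\xi_2),\qquad
\xi=(\xi_1,\xi_2)^T=\left(\cos\tfrac\theta2,\,\sin\tfrac\theta2\right)^T .
\label{two}
\end{equation}
Here $\sigma$ is the initial spin projection and $\mu=0,1$ is the
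difference of the lepton helicities. The Wigner function is written as a
homogeneous polynomial of degree $2J$.

We begin with the phase space. Let $E=m\cosh y$ be the boson energy in the
rest frame of $P$, and define
\begin{gather}
r=\frac{m^2}{s},\qquad L=2Y=\ln\frac{s}{m^2},\qquad
S=\sinh y=\frac1h,\qquad C=\cosh y,\qquad \zeta=\coth y,\nonumber\\
\omega_\pm=1-e^{\pm y-Y},\qquad
\Omega=\omega_+\omega_-=1+r-2\sqrt r\,C .
\end{gather}
Then $0\le y\le Y$, and the lepton pair has squared mass $w=s\Omega$. We
work in the rest frame of the pair, with $\bm Q$ along the third axis and
$\bm k_1$ at polar angle $\theta$. With $z=\cos\theta$ and $q_i=k_i+Q$,
\begin{equation}
t_1\equiv q_1^2=\sqrt s\,mS\,(\zeta-z),\qquad
t_2\equiv q_2^2=\sqrt s\,mS\,(\zeta+z).
\label{t12}
\end{equation}
The light-cone components $v^\pm=v^0\pm v^3$ of the other momenta are
$P^\pm=\sqrt s\,e^{\pm\eta}=\sqrt w/\omega_\pm$ and
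$Q^\pm=me^{\pm(y+\eta)}$, where $e^{2\eta}=\omega_-/\omega_+$. The
three-body phase space is $dw\,dt_1/(128\pi^3s)$, and the two-body phase
space is $1/8\pi$. The ratio of the rates is thus
\begin{equation}
\frac{dR}{dy}=\frac{1}{4\pi^2}\sum_{\sigma,\lambda}
\av{|\Mh_{\sigma\lambda}|^2},\qquad
\Mh=\frac{mS}{A}\,\M,\qquad
\av{F}\equiv\frac12\int_{-1}^1F\,dz ,
\label{rate}
\end{equation}
where $\M$ is the three-body amplitude and $-\lambda$ is the boson
helicity.

At fixed $y$ we expand $\M_{\sigma\lambda}$ in the angular momentum $j$ of
the lepton pair. The orthogonal basis functions are
$d^j_{\nu\mu}(\theta)$, with $\nu=\sigma+\lambda$ and
$j\ge j_0=\max(|\nu|,\mu)$. Each of them is the product of
\begin{equation}
\kappa=\xi_1^{|\nu+\mu|}\,\xi_2^{|\nu-\mu|}
\end{equation}
and a polynomial in $z$ of degree $j-j_0$. We write $\Pi_N$ for the
orthogonal projection onto the waves $j>N$.

We turn to the matrix element, of which we need only the residues at
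$t_1=0$ and $t_2=0$. For a four-vector $v$, let
$\hat v=v^0-\bm v\cdot\bm\sigma$ and $\check v=v^0+\bm v\cdot\bm\sigma$.
The outgoing polarization vectors may be chosen as
$\hat\epsilon_{\pm1}=(\sigma_1\pm i\sigma_2)/\sqrt2$ and
$\hat\epsilon_0={\rm diag}(-Q^-,Q^+)/m$. With $\xi'=(-\xi_2,\xi_1)^T$, the
graphs that contain a light lepton propagator are
\begin{equation}
a\,w^{1/4}\,\frac{\xi^T\hat\epsilon\,\check q_1\Gamma_1}{t_1}
+\frac{b\,w^{1/4}}{t_2}\times
\begin{cases}
\Gamma_2\,\hat q_2\,\check\epsilon\,\xi, & \mu=0,\\
\Gamma_2\,\check q_2\,\hat\epsilon\,\xi', & \mu=1 .
\end{cases}
\label{graphs}
\end{equation}
The $\Gamma_i$ are two-body amplitudes with one spinor removed, normalized
to Eq.~(\ref{two}) on shell.

For $W$ emission, let lepton 1 be the charged lepton into which an active
neutrino has turned. Then $a=g/\sqrt2$. For an active $\nu\nubar$ pair with
$\mu=1$ we have $b=-\beta g/\sqrt2$, where $\beta A$ is the amplitude for
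the corresponding charged pair. An isosinglet source has $\beta=1$, and a
source coupled only to neutrinos has $\beta=0$. For $\mu=0$ we have $b=0$,
because the parent of lepton 2 would be an $SU(2)$ singlet.

At $z=\zeta$ one has $\xi_1^2=he^y/2$ and $\xi_2^2=-he^{-y}/2$, so that
$\omega_-\xi_1^2+\omega_+\xi_2^2=1$. The numerator of the first propagator
then factorizes,
\begin{equation}
\check q_1=\check P-\sqrt w\,\xi'\xi'^T=\sqrt w\,vv^T,\qquad
v=(\xi_1e^{\eta},\,\xi_2e^{-\eta})^T .
\end{equation}
The factor $\xi^T\hat\epsilon\,v$ describes the emission. The factor
$w^{1/4}v^T\Gamma_1$ is the two-body amplitude at a complex angle. The
boost to the rest frame of $P$ takes $w^{1/4}v$ to
$s^{1/4}(\xi_1\sqrt{\omega_-},\xi_2\sqrt{\omega_+})^T$, which fixes that
angle. At $z=-\zeta$ the same steps apply, with
$\check q_2=\sqrt w\,v'v'^T$ and $v'=(-\xi_2e^\eta,\xi_1e^{-\eta})^T$.
Hence the pole part of $\Mh$ is
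\begin{equation}
\mathcal P_{\sigma\lambda}=\kappa(z)
\left[\frac{a\,\rho}{\zeta-z}+\frac{b\,\rho'}{\zeta+z}\right],
\label{pole}
\end{equation}
with the real coefficients
\begin{equation}
\rho=\left.\frac{e_\lambda}{\kappa}\,
d^J_{\sigma\mu}(\xi_1\sqrt{\omega_-},\xi_2\sqrt{\omega_+})\right|_{z=\zeta},
\qquad
\rho'=\left.\frac{e'_\lambda}{\kappa}\,
d^J_{\sigma\mu}(\xi_1\sqrt{\omega_+},\xi_2\sqrt{\omega_-})\right|_{z=-\zeta}.
\label{res}
\end{equation}
The emission factors are
\begin{equation}
e_0=e_0'=-h\sqrt\Omega,\qquad
e_{\pm1}=\sqrt2\,\xi_1\xi_2\,\omega_\pm,\qquad
e'_{\pm1}=\begin{cases}-e_{\pm1},&\mu=0,\\ -e_{\mp1},&\mu=1.\end{cases}
\end{equation}

The rest of the amplitude depends on the model. We say that a model is of
\emph{type} $(n,N)$, with $N\ge J$, if there are numbers
$T_1,\dots,T_n\ge s$ such that
\begin{equation}
t_1t_2\prod_{k=1}^n(t_1-T_k)(t_2-T_k)\;\M
\quad\hbox{contains only waves with } j\le N+2 .
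\label{type}
\end{equation}
No restriction is placed on the size of these waves or on their dependence
on $w$. In Appendix~\ref{app:models} we establish two facts.
\begin{enumerate}
\item[(i)] If the lepton pair is created by bilinears without derivatives,
the model is of type $(0,1)$, whatever the dynamics of the dark sector. We
call these $s$-channel models. If the bilinears are scalar or
pseudoscalar, the type is $(0,0)$.
\item[(ii)] At tree level, decay or annihilation at rest in a
renormalizable model is of type $(n,2n+1)$. Here $n$ is the number of
distinct masses exchanged in the $t$ or $u$ channel, plus the number of
distinct masses of heavy fermions in the $\ell G$ channel. We assume that
the former are at least $m_\chi$, as DM stability requires, and that the
latter are at least $\sqrt s$, so that these fermions are not produced.
\end{enumerate}

Our main result is that every model of type $(n,N)$ obeys
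\begin{equation}
\frac{dR}{dy}\ \ge\ \frac{\Theta^{2n}}{4\pi^2}\sum_{\sigma,\lambda}
\av{|\Pi_N\mathcal P_{\sigma\lambda}|^2},\qquad
\Theta=\max\left\{0,\ 1-\frac{E^2}{(\sqrt s-E)^2}\right\},
\label{main}
\end{equation}
where $\Theta^0\equiv1$. The inequality also holds separately for each
$\lambda$.

To prove it we may assume that $n=0$ or $E<\sqrt s/2$, since otherwise the
right side vanishes. By Eq.~(\ref{t12}), the product over $k$ in
Eq.~(\ref{type}) is proportional to
\begin{equation}
p(z)=\prod_{k=1}^n\left(1-\frac{z^2}{z_k^2}\right),\qquad
0<\frac{\zeta}{z_k}=\frac{\sqrt s\,E}{T_k-\sqrt s\,E}
\le\frac{E}{\sqrt s-E}<1 .
\end{equation}
Thus $0<p\le1$ at physical angles, while $p(\zeta)=p(-\zeta)\ge\Theta^n$.
Condition~(\ref{type}) says that $(\zeta^2-z^2)\,p\,\Mh/\kappa$ is a
polynomial of degree at most $N+2-j_0$. We divide by $\zeta^2-z^2$ and use
the known residues, obtaining
\begin{equation}
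p(z)\,\Mh=p(\zeta)\,\mathcal P
+\kappa\times(\hbox{polynomial of degree at most }N-j_0).
\end{equation}
The last term contains only waves $j\le N$, and is removed by $\Pi_N$.
Therefore
\begin{equation}
\av{|\Mh|^2}\ge\av{|p\Mh|^2}\ge\av{|\Pi_N\,p\Mh|^2}
=p(\zeta)^2\av{|\Pi_N\mathcal P|^2},
\end{equation}
and Eq.~(\ref{main}) follows from Eq.~(\ref{rate}).

For $n=0$ the only terms discarded are the waves $j\le N$. We show in
Appendix~\ref{app:models} that gauge invariant local operators can cancel
these to any accuracy, without changing $A$, $a$ or $b$. The integral of
Eq.~(\ref{main}) is therefore the exact infimum of $R$ over models of type
$(0,N)$.

It remains to evaluate the bound. The reflection $z\to-z$ exchanges the two
terms of Eq.~(\ref{pole}), up to signs and a relabeling of
$(\sigma,\lambda)$. We may thus write
\begin{equation}
\sum_{\sigma,\lambda}\av{|\Pi_N\mathcal P|^2}
=(|a|^2+|b|^2)\,\D(y)+2\,{\rm Re}(ab^*)\,\I(y).
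\label{DI}
\end{equation}
Both functions are elementary, since $\Pi_N$ subtracts finitely many waves.
Renormalizable $s$-channel models give two cases: a scalar or pseudoscalar
coupling, with $J=\mu=N=0$, and a vector or axial coupling, with
$J=\mu=N=1$. In these cases
\begin{equation}
R\ \ge\ \frac{|a+b|^2\,\Phi_J-2\,{\rm Re}(ab^*)\,\Psi_J}{16\pi^2},\qquad
\Phi_J=4\int_0^Y\!\D\,dy,\quad \Psi_J=4\int_0^Y\!(\D-\I)\,dy .
\label{floor}
\end{equation}
The integrals, done in Appendix~\ref{app:int}, are
\begin{align}
\Phi_0&=(1-r)L^2-(5+2r-r^2)L+3(1-r)(3-r),\label{Phi0}\\
\Psi_0&=\mathcal L-(3+2r-r^2)L+2(1-r)(3-r),\label{Psi0}\\
\Phi_1&=\frac{1+r^3}{1-r}\,L^2-\frac{20+47r+20r^2}{3}\,L
+\frac{27}{2}(1-r^2),\label{Phi1}\\
\Psi_1&=(1+r)^2\mathcal L-(6+16r+6r^2)L+14(1-r^2),\label{Psi1}
\end{align}
where
\begin{equation}
\mathcal L=8\int_0^Y y\tanh y\,dy
=L^2+4L\ln(1+r)-4\,{\rm Li}_2(-r)-\frac{\pi^2}{3}.
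\end{equation}

Each active neutrino in the two-body state leads to its own $W$ channel.
Let $n_a$ be their number, and let $\alpha_2=g^2/4\pi$. The scalar coupling
has $n_a=1$ for a pair of one active and one sterile state, as in
Refs.~\cite{BDJW,KSS}, and $n_a=2$ for an active Majorana pair. Its minimum
rate is given by
\begin{equation}
R_W\ \ge\ n_a\,\frac{\alpha_2}{8\pi}\,\Phi_0 .
\label{RW0}
\end{equation}
For a vector coupling to an active pair, we add the $W^+$ and $W^-$
channels and find
\begin{equation}
R_W\ \ge\ \frac{\alpha_2}{4\pi}
\left[|1-\beta|^2\,\Phi_1+2\,{\rm Re}\beta\;\Psi_1\right]
\ \ge\ \frac{\alpha_2}{4\pi}\,\Psi_1\left(2-\frac{\Psi_1}{\Phi_1}\right).
\label{RW1}
\end{equation}
The last expression is the minimum over $\beta$, reached at
$\beta=1-\Psi_1/\Phi_1$. It requires no knowledge of the coupling to
charged leptons.

\section{Z-strahlung}

The derivation of Eqs.~(\ref{main}) and (\ref{floor}) used nothing specific
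to the $W$. For the $Z$ we set $m=m_Z$, and $a$ and $b$ become the neutral
current charges of the outgoing neutrinos. They equal
$\pm g/(2\cos\theta_W)$ for an active state and zero for a sterile one. No
free parameter remains, and the minimum rates are given by
\begin{equation}
R_Z\ \ge\ \frac{\alpha_2}{8\pi\cos^2\theta_W}\times
\begin{cases}
\Phi_0/2, & \hbox{scalar, } n_a=1\quad (b=0),\\
2\Phi_0-\Psi_0, & \hbox{scalar, } n_a=2\quad (b=a),\\
\Psi_1, & \hbox{vector, } n_a=2\quad (b=-a).
\end{cases}
\label{RZ}
\end{equation}

\section{Discussion}

Table~\ref{tab} compares the minimum rates with two known exact results.
The first is the scalar model of Refs.~\cite{BDJW,KSS}, which contains only
the first graph of Eq.~(\ref{graphs}). Its longitudinal amplitude is
$\Mh=a\sqrt\Omega\,[C-h/(\zeta-z)]$, with $j=0$ component
$a\sqrt\Omega\,(C-hy)$. Adding this wave to Eq.~(\ref{RW0}) gives
\begin{equation}
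R_W=\frac{\alpha_2}{8\pi}\left[\Phi_0+4\int_0^Y\Omega\,(C-hy)^2dy\right]
=\frac{\alpha_2}{48\pi r}\left[1-9r-9r^2+17r^3+(18r^2+6r^3)L\right].
\label{old}
\end{equation}
This is the function found in Ref.~\cite{BDJW}, with the normalization of
Ref.~\cite{KSS}, and so checks our formulas. It also shows that the power
growth lies entirely in the one wave which the dark sector can cancel.

\begin{table}[t]
\caption{$R_W$ in percent, from the closed forms in the text. We use
$s=4m_\chi^2$, $m_W=80.4$~GeV, $\alpha=1/128$ and
$\sin^2\theta_W=0.231$. The scalar rows have $n_a=1$. Equation~(\ref{old})
has left the perturbative regime by 3~TeV.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccc}
$m_\chi$ & 300 GeV & 1 TeV & 3 TeV\\ \hline
Scalar model of Refs.~\cite{BDJW,KSS}, Eq.~(\ref{old}) & 1.1 & 14 & 125\\
Scalar minimum, Eq.~(\ref{RW0}) & 0.59 & 2.4 & 5.4\\ \hline
Isosinglet vector, final-state radiation only & 3.4 & 13 & 27\\
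Vector minimum for $\beta=1$, Eq.~(\ref{RW1}) & 1.3 & 7.2 & 18\\
Vector minimum over all $\beta$, Eq.~(\ref{RW1}) & 0.52 & 3.1 & 8.1
\end{tabular}
\end{ruledtabular}
\end{table}

The second known result is for a conserved vector current, $b=-a$, with
final-state radiation only. Carone and Murayama~\cite{CM} give
$R=a^2F/8\pi^2$, where $F$ is the function in their Eq.~(2). In our
notation it reads
\begin{equation}
F=\Psi_1+3(1+4r+r^2)L-9(1-r^2).
\end{equation}
The double logarithm and the dilogarithm of their result thus belong wholly
to the irreducible part.

The minimum can be approached closely in a simple model. Let $\phi$ be a
second scalar doublet with no vacuum value and a small Yukawa coupling to
$\nu_R$. Consider the decay of its neutral member, of mass $\sqrt s$. The
only additional graph for $W$ emission contains the charged member, of mass
$M_+$. It adds $-2a\sqrt{s\Omega}\,mS^2/(M_+^2-w)$ to the longitudinal
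amplitude $\Mh$. For $M_+^2=s+m_W^2$ the $j=0$ wave becomes
$a\sqrt\Omega\,(1/C-hy)$. Since $\Omega\le1$, the rate is
$R_W=(\alpha_2/8\pi)(\Phi_0+\delta)$ with
\begin{equation}
0\le\delta\le4\int_0^\infty
\left(\frac{1}{\cosh y}-\frac{y}{\sinh y}\right)^2dy
=4-\frac{\pi^2}{3}\simeq0.71 .
\end{equation}
At $\sqrt s=2$~TeV we have $\Phi_0\simeq18.1$. This renormalizable model is
then within $4\%$ of our bound, and more than five times below
Eq.~(\ref{old}). Keeping only final-state radiation is therefore not a
conservative approximation.

The large mass limit can be found for every type and spin. Let
$\Ha_k=\sum_{l=1}^k1/l$. In Appendix~\ref{app:asym} we show that
Eq.~(\ref{main}) implies
\begin{equation}
R_W\ \ge\ n_a\frac{\alpha_2}{8\pi}\Big[L^2
-2\left(\gamma_n+\Ha_{N-J}+\Ha_{N+J+1}\right)L+O(1)\Big],
\label{asym}
\end{equation}
where
\begin{equation}
\gamma_n=\int_0^1\frac{dX}{X}\left\{2-\left[1+(1-X)^2\right]
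\left[\frac{4(1-X)}{(2-X)^2}\right]^{2n}\right\}.
\label{gamma}
\end{equation}
In particular $\gamma_0=3/2$ and $\gamma_1=14\ln2-23/3$. The remainder in
Eq.~(\ref{asym}) is bounded by a constant that depends only on $n$ and $N$.
The usual logarithmic approximation holds the model fixed as $L$ grows,
whereas Eq.~(\ref{asym}) is uniform in the model. It remains true when the
couplings are tuned, when a mediator is degenerate with $\chi$, and when
the two-body amplitude is accidentally small.

Some restriction on the model is necessary. The $n=0$ bound is an infimum,
and at fixed $s$ it decreases to zero as $N\to\infty$. Operators with
arbitrarily many derivatives and tuned coefficients can therefore make the
three-body rate as small as one likes. Equation~(\ref{asym}) shows that
this happens slowly, since the coefficient of $L$ grows only as $4\ln N$.

Because Eq.~(\ref{main}) holds for each boson energy and helicity, it also
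bounds the spectra of secondaries. Multiply each helicity term by the
photon spectrum from the decay of a boson with that helicity and energy,
and integrate over $y$. The result is a lower bound on the prompt photon
spectrum at every photon energy. Different helicities do not interfere once
the azimuth of the decay is integrated. The same applies to antiprotons and
positrons. For DM decay one sets $s=m_\chi^2$ throughout.

Two limitations should be kept in mind. First, ours is a lowest-order
result. Corrections of relative size $\alpha_2L^2/4\pi$ are about $10\%$ at
$m_\chi=1$~TeV, and must be resummed at much higher masses~\cite{HDM}. We
have not proved a resummed inequality. Second, for $n\ge1$ the bound
discards more waves, and we do not claim that it is optimal beyond the
leading logarithm. At TeV masses one should then integrate
Eq.~(\ref{main}) itself, as the remainder in Eq.~(\ref{asym}) need not be
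small.

\section{Conclusions}

Within the classes of models considered here, a neutrino line above the
weak scale is accompanied by a calculable amount of $W$ and $Z$ radiation
that interference cannot remove. For $s$-channel models we have found this
amount exactly. For renormalizable models with exchanged particles we have
bounded it in terms of the number of exchanged masses alone. The earlier
scalar result of Refs.~\cite{BDJW,KSS} is our minimum plus a single
model-dependent partial wave. A gamma-ray limit on $\chi\chi\to\nu\nubar$
derived from Eq.~(\ref{main}) would apply, at this order, to every model of
the stated type.

\appendix

\section{Models covered by the bound, and its optimality}
\label{app:models}

Let $\bm n$ be the direction of $\bm k_1$ in the pair frame. The lepton
momenta are linear in $\bm n$. The product of the two lepton spinors
contains only waves $j\le1$. Multiplication by a polynomial of degree $l$
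in $\bm n$ raises the largest $j$ by at most $l$.

Consider first claim (i). The lepton pair is created by a scalar, vector or
tensor bilinear, multiplied by any operator made of dark fields and SM
bosons. If $G$ is emitted from the lepton line, we have the graphs of
Eq.~(\ref{graphs}). Their numerators are of degree one in $\bm n$, apart
from the spinors. In every other contribution the bilinear multiplies a
matrix element between the initial state and $G$, which does not depend on
$\bm n$. This includes initial-state radiation, emission from mediators,
contact terms and resonances in $w$. In both cases $t_1t_2\M$ has $j\le3$,
so the type is $(0,1)$.

For a scalar bilinear the second kind of contribution has $j=0$. The Dirac
equation also gives $\check q_1\xi=\check P\xi$ and
$\xi^T\hat q_2=\xi^T\hat P$, so the numerators in Eq.~(\ref{graphs}) have
$j\le1$. Then $t_1t_2\M$ has $j\le2$, and the type is $(0,0)$.

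For claim (ii) we use mass eigenstates and the 't~Hooft--Feynman gauge. In
a tree graph, the dependence on $\bm n$ is confined to the unique path
joining the two leptons. There are at most three other external lines, so
the path has $l\le2$ propagators. A fermion propagator has a numerator of
degree one in $\bm n$, and a boson propagator has a constant numerator. The
two end vertices involve fermions and carry no momentum. A middle vertex
has degree at most one, and can carry momentum only if both propagators are
bosonic. The numerator therefore has degree at most $l$, apart from the
spinors.

Each annihilating particle has momentum $P/2$. The squared momentum of a
propagator on the path is consequently one of
\begin{equation}
t_1,\qquad t_2,\qquad
(P/2-k_2)^2=\frac{t_1}{2}-\frac s4,\qquad
(P/2-k_1)^2=\frac{t_2}{2}-\frac s4 ,
\end{equation}
and none of the four occurs twice in one graph. Only the first two occur in
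a decay. They give poles at $t_i=0$, or at $t_i=M^2\ge s$ for a heavy
fermion of mass $M$. The last two give poles at $t_i=2M^2+s/2\ge s$, since
$M\ge m_\chi$. We take the $T_k$ to be these nonzero values, listing the
two kinds separately. The prefactor in Eq.~(\ref{type}) has degree $2n+2$
and is divisible by the $l$ linear denominators of any graph. Its product
with the graph has degree at most $2n+2$, apart from the spinors. Hence
$j\le2n+3$, which is the claim.

Finally we prove optimality for $n=0$. Let $H$ and $\ell_L$ be the Higgs
and lepton doublets. The $SU(2)$ singlets $\tilde H^\dagger\ell_L$,
$H^\dagger\ell_L$, $\tilde H^\dagger D_\alpha H$ and
$H^\dagger\overleftrightarrow{D}_\alpha H$ reduce in unitary gauge to
multiples of $\nu$, $e$, $W_\alpha$ and $Z_\alpha$~\cite{FMS}. Any
polynomial contact amplitude that conserves electric charge thus comes from
a gauge invariant local operator. Let $B$ be a complex neutral field of
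spin $J$, which may be the DM itself or an $s$-channel mediator. With
$k=k_1-k_2$, the lepton tensors of rank $l$ are
\begin{equation}
\bar u_1v_2\,k^{\alpha_1}\cdots k^{\alpha_l}\quad(\mu=0),\qquad
\bar u_1\gamma^{\alpha_1}v_2\,k^{\alpha_2}\cdots k^{\alpha_l}\quad(\mu=1).
\label{tensors}
\end{equation}
Those of rank at most $N$ span the waves $j\le N$. Coupling $B$ to the
tensors of rank $J$, for neutral and charged leptons, gives any desired $A$
and $\beta$. By the counting used for claim (i), this model is of type
$(0,J)$.

Now add all contact amplitudes obtained by contracting tensors
(\ref{tensors}) of rank at most $N$ with the polarizations of $B$ and $G$,
and with $P$, $Q$, the metric and the Levi-Civita tensor. We antisymmetrize
if the leptons are identical. These terms have $j\le N$ and leave the
two-body amplitudes unchanged. For $0<y<Y$ the vectors $P$ and $Q$ are
independent, and their stabilizer is the group of rotations about the third
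axis. The listed tensors generate all invariants of that group. At each
such $y$ the contact terms therefore span all allowed amplitudes with
$j\le N$.

Each contact term may also be multiplied by any polynomial in $w$. Suppose
that an amplitude with $j\le N$ is orthogonal to all these products, in the
inner product defined by the total rate. By the Weierstrass theorem it is
orthogonal to every contact term at almost every $w$, so it vanishes. The
contact terms are thus dense among amplitudes with $j\le N$. A finite sum
of them cancels the low waves to any prescribed accuracy, as claimed. For
the two cases of Eq.~(\ref{floor}) the construction uses only the scalar or
the vector bilinear, so it stays within the $s$-channel class.

\section{The scalar and vector integrals}
\label{app:int}

Let $f=1/(\zeta-z)$ and $\tilde f=1/(\zeta+z)$. All angular averages follow
by polynomial division from
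\begin{equation}
\av f=y,\qquad \av{f^2}=S^2,\qquad
f\tilde f=\frac{f+\tilde f}{2\zeta},\qquad \zeta^2=1+h^2 .
\end{equation}

In the scalar case the transverse amplitudes have $\kappa^2=(1-z^2)/4$ and
$\rho=-\rho'=\sqrt2\,\omega_\pm$, and are unchanged by $\Pi_0$. The
longitudinal amplitude has $\kappa=1$ and $\rho=\rho'=-h\sqrt\Omega$, and
$\Pi_0$ subtracts its mean. Since
$(\omega_+^2+\omega_-^2)/2=\Omega+2rS^2$, we find
\begin{align}
\D&=(\Omega+2rS^2)(2\zeta y-2)+\Omega\,(1-h^2y^2),\label{D0}\\
\I&=-(\Omega+2rS^2)(1-h^2y/\zeta)+\Omega h^2(y/\zeta-y^2).
\end{align}
Using $d\Omega/dy=-2\sqrt r\,S$, these become
\begin{align}
\D&=\frac{d}{dy}\left[\Omega\,(\zeta y^2-y)\right]
+2\sqrt r\,(y^2C-yS)+4r\,(ySC-S^2),\\
\D-\I&=2y\tanh y-4\sqrt r\,yS+4r\,ySC-2rS^2 .
\end{align}
The square bracket vanishes at $y=0$ and at $y=Y$, where $\Omega=0$. The
other terms integrate directly to Eqs.~(\ref{Phi0}) and (\ref{Psi0}).

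In the vector case $d^1_{\sigma1}=\xi_1^2,\ \sqrt2\,\xi_1\xi_2,\ \xi_2^2$
for $\sigma=1,0,-1$. Equation~(\ref{res}) gives, up to a common sign in
each row,
\begin{equation}
\begin{array}{c|c|c|c}
(\lambda,\sigma)&\kappa&\rho&\rho'\\ \hline
(\pm1,\pm1)&\ \xi_1\xi_2(1\pm z)/2\ &\sqrt2\,\Omega&-\sqrt2\,\Omega\\
(\pm1,0)&(1\pm z)/2&\ \sqrt\Omega\,\omega_\pm(\zeta\mp1)\ &
\ \sqrt\Omega\,\omega_\mp(\zeta\pm1)\ \\
(0,\pm1)&(1\pm z)/2&h\sqrt\Omega\,\omega_\mp&h\sqrt\Omega\,\omega_\pm\\
(\pm1,\mp1)&\xi_1\xi_2&\omega_\pm^2(\zeta\mp1)/\sqrt2&
\omega_\mp^2(\zeta\pm1)/\sqrt2\\
(0,0)&\xi_1\xi_2&\sqrt2\,h\Omega&\sqrt2\,h\Omega
\end{array}
\end{equation}
The first row has no $j=1$ wave. In the other rows $\Pi_1$ removes the
component along $\kappa$. We therefore define
$[F_1,F_2]_u=\av{uF_1F_2}-\av{uF_1}\av{uF_2}/\av u$, and
\begin{align}
V_0&=[f,f]_{1-z^2}
=-\tfrac72-\tfrac32h^2+\zeta(2+3h^2)y-\tfrac32h^4y^2,\\
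V_1&=\sum_\pm(\zeta\mp1)[f,f]_{(1\pm z)^2}
=\tfrac12\zeta(5-3h^2)+h^2(5+3h^2)y-\tfrac32\zeta h^2(4+h^2)y^2,\\
\Xi&=\tfrac12\sum_\pm\omega_\pm^2(\zeta\mp1)=\zeta\Omega+2\sqrt r\,S .
\end{align}
The sum over the nine amplitudes is
\begin{align}
2\D&=\Omega^2\left(2\zeta^3y-2\zeta^2-\tfrac23\right)+\Omega\,\Xi\,V_1
+\left(\Xi^2+\tfrac12h^2\Omega^2\right)V_0,\label{D1}\\
2\I&=\Omega^2\left\{-\tfrac12\av{(1-z^4)f\tilde f}
+2h^2[f,\tilde f]_{(1+z)^2}+\tfrac32h^2[f,\tilde f]_{1-z^2}\right\}
\nonumber\\
&=\Omega^2\left\{-\tfrac23+\tfrac54h^2-\tfrac{15}4h^4
+\left(\tfrac4\zeta-5\zeta+\tfrac{15}2\zeta h^2\right)h^2y
-\tfrac{15}4h^6y^2\right\}.
\end{align}
To integrate these expressions, introduce
\begin{align}
U_2&=\zeta\left(2+2h^2+\tfrac34h^4\right)y^2
-\left(\tfrac{11}3+\tfrac92h^2+\tfrac32h^4\right)y+\tfrac14\zeta(7+3h^2),\\
\tilde U_2&=\zeta\left(2-h^2+\tfrac34h^4\right)y^2
-\left(\tfrac23-\tfrac32h^2+\tfrac32h^4\right)y+\tfrac14\zeta(3h^2-5),\\
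U_1&=(4S+2h+h^3)y^2-C\left(\tfrac{34}3+2h^2\right)y+\tfrac{31}3S+h,
\qquad \tilde U_1=U_1+SV_0,\\
U_0&=\left(\sinh2y+\tfrac12\zeta\right)y^2
-\left(\tfrac{10}3\cosh2y+\tfrac{47}{12}\right)y+\tfrac{27}8\sinh2y .
\end{align}
All five functions vanish at $y=0$. With a dot for $d/dy$, and using
$\dot\zeta=-h^2$ and $\dot h=-\zeta h$, one verifies that
\begin{gather}
\dot U_2=2\zeta^3y-2\zeta^2-\tfrac23+\zeta V_1
+\left(\zeta^2+\tfrac12h^2\right)V_0,\qquad
\dot{\tilde U}_2=\frac{2\I}{\Omega^2}+4y\tanh y,\nonumber\\
\dot U_1=S\,(2U_2+V_1+2\zeta V_0),\qquad
\dot{\tilde U}_1=2S\,\tilde U_2,\qquad \dot U_0=S\,\tilde U_1 .
\end{gather}
It follows that
\begin{align}
2\D&=\frac{d}{dy}\left[\Omega^2U_2+2\sqrt r\,\Omega U_1+4rU_0\right],\\
2\I+4\Omega^2y\tanh y&=\frac{d}{dy}
\left[\Omega^2\tilde U_2+2\sqrt r\,\Omega\tilde U_1+4rU_0\right].
\end{align}
Hence $\Phi_1=8rU_0(Y)$ and $\Psi_1=8\int_0^Y\Omega^2y\tanh y\,dy$. These
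are Eqs.~(\ref{Phi1}) and (\ref{Psi1}).

\section{The large mass limit}
\label{app:asym}

We fix $J$, $\mu$, $N$ and $n$. All estimates below are uniform in $Y$.

For $y\le1$, Eq.~(\ref{res}) gives $\rho,\rho'=O(\zeta^{J+1-j_0})$.
Expanding $f$ in powers of $z/\zeta$ shows that $\Pi_N\kappa f$ has norm
$O(\zeta^{j_0-N-2})$. Since $N\ge J$, both $\D$ and $\I$ are bounded in
this region.

For $y\ge1$, put $X=e^{y-Y}$. Then $\omega_+=1-X$, while $\omega_-$ and
$\zeta$ are $1+O(e^{-2y})$. Let $\alpha=|\nu-\mu|$ be the power of $\xi_2$
in $\kappa$. The average $\av{\kappa^2f^2}$ equals $S^2+O(y)$ for
$\alpha=0$. Up to terms $O(ye^{-2y})$, it equals $y/2$ plus a constant for
$\alpha=1$, and its value at $\zeta=1$ for $\alpha\ge2$. The overlap of
$\kappa f$ with a fixed wave is $O(y)$ for $\alpha=0$. For $\alpha\ge1$ it
is within $O(ye^{-2y})$ of its value at $\zeta=1$.

For $\lambda=0$ we have $\rho=O(h)$. Only $\sigma=\mu$ survives at large
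$y$, and it contributes $1-X$ to $\D$. For $\lambda=\pm1$, write
$\sigma=\mu+\lambda i$. If $i<0$, then $\rho=O(e^{-2y})$ and the
contribution is $O(e^{-2y})$. If $i\ge0$, then $\alpha=i+1$, and the small
angle expansion of the rotation matrix gives
\begin{equation}
\rho^2=\frac{2\,\omega_\lambda^2\,\omega_+^i\,\Lambda^J_i}{(i!)^2}
+O(e^{-2y}),\qquad
\Lambda^j_i=\prod_{l=0}^{i-1}
\left[j(j+1)-(\lambda\mu+l)(\lambda\mu+l+1)\right].
\end{equation}
Collecting these terms,
\begin{equation}
\D=y\left[1+(1-X)^2\right]+c_{J,N}+O(X)+O(y^2e^{-2y}),
\label{Dasym}
\end{equation}
with a constant $c_{J,N}$ that we now determine.

We use the Jacobi integral~\cite{GR}, valid for integers $\alpha\ge1$ and
$\alpha'\ge0$,
\begin{equation}
\int_{-1}^1(1-z)^{\alpha-1}(1+z)^{\alpha'}P_k^{(\alpha,\alpha')}(z)\,dz
=2^{\alpha+\alpha'}\,\frac{(\alpha-1)!\,(k+\alpha')!}{(k+\alpha+\alpha')!}.
\end{equation}
In terms of Wigner functions it states that
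$\av{\kappa\,d^j_{\nu\mu}/(1-z)}^2=(i!)^2/(4\Lambda^j_{i+1})$. For $X\to0$
and $y\to\infty$, a wave $j>J$ therefore contributes to $\D$ the amount
\begin{equation}
\tau^J_j=\frac{2j+1}{2}\sum_{\lambda=\pm1}\sum_{i=0}^{J-\lambda\mu}
\frac{\Lambda^J_i}{\Lambda^j_{i+1}}
=\frac{2j+1}{j(j+1)-J(J+1)}=\frac1{j-J}+\frac1{j+J+1}.
\end{equation}
The sum over $i$ telescopes, because
\begin{equation}
\frac{\Lambda^J_i}{\Lambda^j_i}-\frac{\Lambda^J_{i+1}}{\Lambda^j_{i+1}}
=\left[j(j+1)-J(J+1)\right]\frac{\Lambda^J_i}{\Lambda^j_{i+1}} .
\end{equation}
Removing one more wave gives $c_{J,N+1}=c_{J,N}-\tau^J_{N+1}$. In the same
limit, the terms with $\lambda=0$ or $i=0$ do not depend on $J$. Those with
$i\ge1$ are square integrable at $\zeta=1$, so Parseval's identity gives
$c_{J,N}-c_{\mu,N}=\sum_{j>N}(\tau^J_j-\tau^\mu_j)$. Equations~(\ref{D0})
and (\ref{D1}) supply the starting values, $c_{0,0}=-1$ for $\mu=0$ and
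$c_{1,1}=-11/6$ for $\mu=1$. In both cases the solution is
\begin{equation}
c_{J,N}=-\Ha_{N-J}-\Ha_{N+J+1}.
\end{equation}

The interference term $\I$ is bounded. Indeed, since
$f\tilde f=(f+\tilde f)/2\zeta$, its angular averages grow at most as
$y^2$. They grow only if $\kappa$ is nonzero at $z=1$ or $z=-1$, and then
$\rho$ or $\rho'$ is $O(e^{-y})$.

Finally, $\Theta=4(1-X)/(2-X)^2+O(e^{-2y})$. We integrate
Eq.~(\ref{Dasym}) using $y=Y+\ln X$, and obtain
\begin{equation}
D\equiv\int_0^Y\Theta^{2n}\D\,dy=Y^2-(\gamma_n-c_{J,N})\,Y+O(1),\qquad
I\equiv\int_0^Y\Theta^{2n}\I\,dy=O(Y).
\end{equation}
The minimum of $(|a|^2+|b|^2)D+2\,{\rm Re}(ab^*)I$ over all complex $b$ is
$|a|^2(D-I^2/D)$, and $I^2/D=O(1)$. Setting $a=g/\sqrt2$ and $L=2Y$, and
adding the $n_a$ channels, we arrive at Eq.~(\ref{asym}).

\end{document}
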